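\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Innermost circular orbit of binary black holes\\
at the fifth and sixth post-Newtonian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The innermost circular orbit (ICO) of two black holes, where the binding
energy is minimal along the sequence of circular orbits, has so far been
studied through the fourth post-Newtonian (4PN) order. We carry the
analysis to 6PN order for all mass ratios, for irrotational and for
corotating holes. At 5PN and 5.5PN order the ICO always exists and is
unique. For equal nonspinning masses its 5PN frequency is
$M\Omega=0.095$, against $0.129$ at 3PN and $0.115$ at 4PN. At 6PN order
we prove that the ICO exists if and only if the symmetric mass ratio
$\nu$ is below a critical value, which is $0.203$ for irrotational and
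$0.232$ for corotating binaries. The convergence seen at 3PN order for
equal masses therefore does not persist. For corotating holes of unequal
masses the ICO is, by contrast, accurately determined. It marks a secular
instability of Darwin type and recedes into the weak field as $\nu\to0$.
We give the first six terms of its expansion in powers of $\sqrt\nu$.
\end{abstract}

\maketitle

The purpose of this article is to locate the innermost circular orbit
(ICO) of a black-hole binary through the sixth post-Newtonian (6PN)
order, and to find the mass ratios for which it exists. We use the
definition of Blanchet \cite{B02}. The ICO is a local minimum of the
conservative binding energy $E(\Omega)$ of circular orbits of frequency
$\Omega$, at fixed irreducible masses. The ICO ``at $n$PN order'' is that
of the Taylor series of $E$ truncated at this order, with no resummation.
We set $G=c=1$, denote by $M$ the sum of the irreducible masses and by
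$\nu\le\frac14$ their symmetric ratio, and put $x=(M\Omega)^{2/3}$. All
statements of existence and uniqueness refer to the interval
$0<x\le\frac13$, which ends at the Schwarzschild light ring.

For equal nonspinning masses, Ref.~\cite{B02} found
$M\Omega_{\rm ICO}=0.137$ at 2PN and $0.129$ at 3PN order. It also
treated corotating holes, and obtained good agreement with helically
symmetric numerical data \cite{GGB}. It concluded that the Taylor series
converges well for comparable masses. The 3PN corotation term was later
corrected with the help of the first law of binary mechanics \cite{BBL}.
The irrotational energy and its minimum are now known at 4PN order
\cite{4PN,SJ}, and Le Tiec and Grandcl\'ement have brought the corotating
energy to the same order \cite{LG}. The criterion for the innermost
dynamically stable circular orbit (ISCO) \cite{BI} has also reached 4PN
order, with spins and with corotation, in the work of Blanchet, Langlois
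and Ligout \cite{BLL}.

Beyond 4PN order, Bini, Damour and Geralico determined the nonspinning
dynamics up to a few coefficients \cite{BDG}, three of which enter
$E(\Omega)$. After the potential-region calculation of Ref.~\cite{BMMS},
the 5PN order was completed by Porto and Riva \cite{PR}. Very recently
Almeida and Foffa \cite{AF}, using the far-zone results of Brunello
\cite{Bru}, obtained the 6PN dynamics and its circular energy (see also
Refs.~\cite{other}). To our knowledge the consequences for the ICO have
not been examined.

From 5PN order on, the division of the dynamics into conservative and
dissipative parts involves a convention for the terms quadratic in
radiation reaction. We adopt that of Ref.~\cite{AF}. At 5PN order the
convention affects a single number $\kappa$ in the energy, whose value is
\begin{equation}\label{kappa}
\kappa=-\frac{280139201}{100800}+\frac{289595}{1024}\pi^2\simeq12.04\;.
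\end{equation}
This number is implicit in the formulas printed in Ref.~\cite{AF}, and we
extract it from them at the end of the article. By Eq.~(18) of that
reference, the convention of Ref.~\cite{PR} lowers $\kappa$ by
$76516/525\simeq145.7$. We use this difference to gauge how much our
results depend on the convention.

Consider first irrotational binaries. With $\gamma_{\rm E}$ Euler's
constant and $\ell=\ln(16x)+2\gamma_{\rm E}$, the energy is
\begin{equation}\label{E}
E=-\frac{M\nu x}{2}\Big[1+e_1x+e_2x^2+e_3x^3+e_4x^4+e_5x^5
+e_{11/2}\,x^{11/2}+e_6x^6\Big]\;,
\end{equation}
where \cite{4PN,BDG,BFLS,AF}
\begin{subequations}\label{en}
\begin{align}
e_1&=-\tfrac34-\tfrac1{12}\nu\;,\qquad
e_2=-\tfrac{27}{8}+\tfrac{19}{8}\nu-\tfrac1{24}\nu^2\;,\\
e_3&=-\tfrac{675}{64}+\big(\tfrac{34445}{576}-\tfrac{205}{96}\pi^2\big)\nu
-\tfrac{155}{96}\nu^2-\tfrac{35}{5184}\nu^3\;,\\
e_4&=-\tfrac{3969}{128}
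+\big(-\tfrac{123671}{5760}+\tfrac{9037}{1536}\pi^2
+\tfrac{448}{15}\ell\big)\nu
+\big(-\tfrac{498449}{3456}+\tfrac{3157}{576}\pi^2\big)\nu^2\nonumber\\
&\quad+\tfrac{301}{1728}\nu^3+\tfrac{77}{31104}\nu^4\;,\\
e_5&=-\tfrac{45927}{512}
+\big(-\tfrac{228916843}{115200}+\tfrac{126779}{512}\pi^2\big)\nu
+\kappa\nu^2+\big(\tfrac{75567}{512}-\tfrac{1353}{256}\pi^2\big)\nu^3
+\tfrac{55}{512}\nu^4+\tfrac1{512}\nu^5\nonumber\\
&\quad-\big(\tfrac{4988}{35}+\tfrac{656}{5}\nu\big)\nu\ell
+\tfrac37\nu(1-4\nu)(243\ln3-248\ln2)\;,\label{e5}\\
e_{11/2}&=\tfrac{27392}{315}\pi\nu\;,\\
-\tfrac12e_6&=\tfrac{264627}{2048}
+\Big[\tfrac{389727504721}{87091200}-\tfrac{9118627045}{10616832}\pi^2
+\tfrac{30809603}{1572864}\pi^4+\tfrac{983642}{8505}\ell\nonumber\\
&\qquad\qquad\quad-\tfrac{5245108}{8505}\ln2+\tfrac{3564}{7}\ln3\Big]\nu
\nonumber\\
&\quad+\Big[\tfrac{473444498213}{53084160}
-\tfrac{50921165251}{84934656}\pi^2-\tfrac{93020521}{2359296}\pi^4
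+\tfrac{1110721073}{12582912}\mathcal K-\tfrac{175307}{96}\zeta(3)
\nonumber\\
&\qquad\quad-\tfrac{457391}{945}\ell
+\big(\tfrac{8229122}{2835}-\tfrac{52195}{144}\pi^2\big)\ln2
-\tfrac{63261}{28}\ln3\Big]\nu^2\nonumber\\
&\quad+\Big[-\tfrac{16046779127}{3628800}+\tfrac{101801645}{221184}\pi^2
-\tfrac{16192}{135}\ell-\tfrac{5242952}{2835}\ln2+891\ln3\Big]\nu^3
\nonumber\\
&\quad+\big(\tfrac{28754891}{746496}-\tfrac{272855}{248832}\pi^2\big)\nu^4
-\tfrac{5159}{497664}\nu^5-\tfrac{2717}{13436928}\nu^6\;.\label{e6}
\end{align}
\end{subequations}
Here $\mathcal K=\frac83\pi^2\beta(2)+64\beta(4)\simeq87.3997$, with
$\beta$ the Dirichlet beta function. The angular momentum $J$ follows from
$dE=\Omega\,dJ$. The ICO is a point at which
\begin{equation}\label{P}
P(x,\nu)\equiv-\frac{2}{M\nu}\frac{dE}{dx}
=1+\sum_n\big[a_n(\nu)+b_n(\nu)\,\ell\,\big]x^n
\end{equation}
passes from positive to negative values. The coefficients
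$a_n+b_n\ell=(n+1)e_n+\partial e_n/\partial\ell$ are listed in
Table~\ref{tab1}. All decimal values below follow by substitution in the
displayed formulas.

Our result for irrotational binaries is the following. \emph{At 4PN, 5PN
and 5.5PN order there is exactly one ICO for every $\nu$. At 6PN order
there is a number $\nu_c$, with}
\begin{equation}\label{nuc}
0.202<\nu_c<0.204\;,
\end{equation}
\emph{such that there is exactly one ICO if $\nu<\nu_c$, while $E(\Omega)$
is strictly decreasing if $\nu\ge\nu_c$.} The threshold corresponds to a
mass ratio of about $2.5:1$. The proof rests on two properties of $P$: it
is convex in the variable $x^6$, and it increases with $\nu$.

We begin with convexity. Let $\theta=x\,\partial/\partial x$ and
$\mathcal D=\theta(\theta-6)$. In terms of $w=x^6$ one has
$\mathcal D=36w^2\partial^2/\partial w^2$, and
\begin{equation}
\mathcal D\big[(a+b\ell)x^n\big]=\big[n(n-6)(a+b\ell)+(2n-6)b\big]x^n\;.
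\end{equation}
For $x\le\frac13$ we have $\ell<2.83$ and $x(4-5\ell)<0.081$. For
$0\le\nu\le\frac14$, Table~\ref{tab1} then gives
\begin{gather}
a_1\le-1.5\;,\quad a_2<-8.35\;,\quad a_3<0\;,\quad
a_4+b_4\ell<-24\;,\quad b_4\ge0\;,\nonumber\\
a_5<117\;,\quad-263<b_5\le0\;,\quad a_{11/2}<444\;,\quad b_6>-97\;.
\end{gather}
The orders up to 4PN therefore contribute at least $7.5x+66.8x^2+192x^4$
to $\mathcal DP$. The 5PN, 5.5PN and 6PN orders contribute at least
$-22x^4-585x^5$, $-705x^5$ and $-194x^5$, respectively. For each of the
four truncations we obtain
\begin{equation}\label{convex}
\mathcal DP\ge7.5x+66.8x^2+170x^4-1484x^5>53x^2\;,
\end{equation}
where we used $7.5/x\ge22.5$ and $170x^2-1484x^3>-36.1$. Hence $P$ is
strictly convex in $x^6$. Since $P\to1$ as $x\to0$, the energy has at most
one minimum, and it has one exactly when $P$ takes a negative value.
Convexity also places $P$ above each of its tangents:
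\begin{equation}\label{tangent}
P(x)\ge P(x_0)-\tfrac16\,\theta P(x_0)
+\tfrac16\,\theta P(x_0)\,(x/x_0)^6\;.
\end{equation}
A single point $x_0$ at which $0\le\theta P<6P$ thus proves that $P>0$ on
the whole interval.

Next we show that
\begin{equation}\label{mono}
\partial P/\partial\nu>0\qquad\text{for}\quad\tfrac1{30}\le x\le\tfrac13\;.
\end{equation}
In this range $0.5<\ell<2.83$. The 1PN and 2PN terms together contribute
at least $7x^2-x/6$, which is positive. The 3PN term contributes at least
$151x^3$ and the 5PN term at least $-1210x^5$, so their sum is positive.
The coefficient of $x^4$ exceeds $212+74-226$, that of $x^{11/2}$ is
positive, and that of $x^6$ exceeds $27236-4583-11634-25$. This proves
(\ref{mono}) for each truncation.

It remains to evaluate $P$ at a few points. At 4PN, 5PN and 5.5PN order,
$P(\frac13,\frac14)$ equals $-0.89$, $-3.47$ and $-2.41$. By (\ref{mono}),
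$P(\frac13,\nu)<0$ for every $\nu$, which proves the first assertion. At
6PN order, taking $x_0=0.264$, we find
\begin{equation}
P(x_0,0.202)=-0.0127\;,\quad P(x_0,0.204)=0.0134\;,\quad
\theta P(x_0,0.204)=0.059\;.
\end{equation}
By (\ref{mono}), the minimum of $P$ over $[\frac1{30},\frac13]$ is a
strictly increasing continuous function of $\nu$. It is negative at
$\nu=0.202$, and by (\ref{tangent}) it is positive at $\nu=0.204$. We
define $\nu_c$ as its zero. Since $P>0.8$ for $x\le\frac1{30}$, the second
assertion follows.

The ICO parameters are collected in Tables~\ref{tab2} and~\ref{tab3}. For
equal masses the 5PN frequency lies 26\% below the 3PN value and 17\%
below the 4PN value. With the convention of Ref.~\cite{PR} it would be
$0.094$ instead of $0.095$, so the convention matters much less than the
truncation. At the 3PN position of the ICO, $x=0.255$, the 4PN, 5PN, 5.5PN
and 6PN terms of $P$ are
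\begin{equation}\label{sizes}
-0.15\;,\qquad-0.60\;,\qquad+0.24\;,\qquad+1.02\;.
\end{equation}
The last of these is as large as the Newtonian term.

The minimum is removed mainly by the part of $e_6$ linear in $\nu$. This
part does not depend on the convention, and it can be tested against the
self-force result
$M\Omega_{\rm ICO}=6^{-3/2}[1+1.251\,\nu+O(\nu^2)]$ \cite{SF}. The exact
test-mass function is $P(x,0)=(1-6x)(1-3x)^{-3/2}$. The exact value of
$\partial P/\partial\nu$ at $x=\frac16$ and $\nu=0$ is therefore
$\frac43\sqrt2\times1.251=2.36$. The truncations at 3PN, 4PN, 5PN, 5.5PN
and 6PN order give $0.89$, $1.30$, $1.43$, $1.52$ and $2.03$. The large
6PN term thus moves the series toward the exact answer.

We turn to corotating holes, for which we first need the energy at 6PN
order. Let $m_i$ and $S_i$ ($i=1,2$) be the masses and the aligned spins,
and let $L$ be the orbital angular momentum. Let
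$\mathcal F(\Omega,m_i,S_i)$ be the total mass-energy minus $\Omega L$.
The first law \cite{LBW,BBL} states that
$\partial\mathcal F/\partial\Omega=-L$, and that the derivatives of
$\mathcal F$ with respect to $m_i$ and $S_i$ are the redshifts and the
spin-precession frequencies. The total mass-energy is then
$(1-\frac23\theta)\mathcal F$, so $\mathcal F$ can be read off term by
term from published binding energies. As in Refs.~\cite{B02,BBL,LG}, each
hole obeys the Christodoulou relation
\begin{equation}\label{chris}
m_i=\sqrt{\mu_i^2+\frac{S_i^2}{4\mu_i^2}}
=\mu_i+\frac{S_i^2}{8\mu_i^3}-\frac{S_i^4}{128\mu_i^7}+\cdots\;,
\end{equation}
where $\mu_i$ is its irreducible mass. No tidal term is needed at 5PN or
6PN order, because the static Love numbers of black holes vanish
\cite{Love}. Write $\mathcal G(\Omega,S_i)$ for $\mathcal F$ at fixed
$\mu_i$. Following Ref.~\cite{BBL}, corotation means that the variations
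of the spins drop out of the first law, that is,
$\partial\mathcal G/\partial S_i=\Omega$. The corotating sequence is then
described by
\begin{equation}\label{F}
F(\Omega)=\mathop{\rm ext}_{S_1,S_2}\big[\mathcal G-\Omega(S_1+S_2)\big]\;,
\qquad J=-\frac{dF}{d\Omega}\;,\qquad M+E=\big(1-\tfrac23\theta\big)F\;.
\end{equation}

From now on we set $M=1$ and write $X_i=\mu_i$ and $Y_i=1-X_i$. Expanding
in the spins, we have
$\mathcal F=\mathcal F_0+\Omega\sum_i\psi_iS_i+\mathcal F_{SS}+\cdots$. We
quote these functions at $m_i=\mu_i$. From Eq.~(\ref{E}),
$\mathcal F_0=1+\sum_kg_kx^k$ with $g_k=3\nu e_{k-1}/(4k-6)$ for $k\le4$,
where $e_0=1$. The nonspinning redshifts through 3PN order are therefore
\begin{equation}\label{z}
z_i=\frac{\partial\mathcal F_0}{\partial m_i}
=1+\sum_{k=1}^4\Big[\big(1+\tfrac23k\big)g_k
+(Y_i-2\nu)\frac{dg_k}{d\nu}\Big]x^k\;.
\end{equation}
The spin-orbit energy through third subleading order \cite{SO} gives
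\begin{align}\label{psi}
\psi_i&=\nu\Big[2x+\big(3-\tfrac{31}{24}\nu\big)x^2
+\big(\tfrac{27}{4}-\tfrac{211}{16}\nu+\tfrac{7}{24}\nu^2\big)x^3
\nonumber\\
&\qquad+\big(\tfrac{135}{8}-\tfrac{19679+174\pi^2}{384}\nu
+\tfrac{1979}{96}\nu^2+\tfrac{265}{10368}\nu^3\big)x^4\Big]\nonumber\\
&\quad+Y_i^2\Big[\tfrac32x+\big(\tfrac98-\tfrac54\nu\big)x^2
+\big(\tfrac{27}{16}-\tfrac{39}{4}\nu+\tfrac{5}{16}\nu^2\big)x^3
\nonumber\\
&\qquad+\big(\tfrac{405}{128}-\tfrac{1695}{64}\nu+\tfrac{1109}{64}\nu^2
+\tfrac{25}{864}\nu^3\big)x^4\Big]\;.
\end{align}
With $\sigma_i=S_i/X_i$, the spin-spin energy of black holes through
next-to-leading order \cite{SS} gives
\begin{equation}\label{FSS}
\mathcal F_{SS}=-\frac{\nu x^3}{2}(\sigma_1+\sigma_2)^2
-\nu x^4\Big[\big(\tfrac12+\tfrac16\nu\big)\sigma_1\sigma_2
+\sum_i\big(-\tfrac34+\tfrac54X_i+\tfrac7{12}X_i^2\big)\sigma_i^2\Big]\;.
\end{equation}

Corotating spins are of order $x^{3/2}$, and the 6PN order in $F$ is
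$x^7$. Interactions cubic in the spins start at $x^9$ and can be dropped.
Inserting Eq.~(\ref{chris}), we obtain
\begin{equation}
\mathcal G-\Omega(S_1+S_2)=\mathcal F_0
+\sum_i\Big[\frac{z_iS_i^2}{8X_i^3}-\Omega(1-\psi_i)S_i\Big]+R\;,
\end{equation}
with a remainder $R=O(x^6)$. The square bracket is stationary at
\begin{equation}\label{S0}
S_i=4X_i^3\,\Omega\,\frac{1-\psi_i}{z_i}
=4X_i^3x^{3/2}\big[1-\nu x+O(x^2)\big]\;.
\end{equation}
Since $\partial R/\partial S_i=O(x^{9/2})$, the displacement of the
stationary point by $R$ changes $F$ only at order $x^9$. We may thus
evaluate $R$ at (\ref{S0}), so that
\begin{equation}\label{DF0}
\Delta F\equiv F-\mathcal F_0=-2x^3\sum_iX_i^3\,\frac{(1-\psi_i)^2}{z_i}+R\;.
\end{equation}
Equations (\ref{z}) and (\ref{psi}), with $Y_i^2=Y_i-\nu$, yield
\begin{align}
\frac{(1-\psi_i)^2}{z_i}&=1-\tfrac32(Y_i+\nu)x
+\Big[\big(-\tfrac98+\tfrac{11}{4}\nu\big)Y_i
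-\tfrac{27}{8}\nu+\tfrac78\nu^2\Big]x^2\nonumber\\
&\quad+\Big[\big(-\tfrac{27}{16}+\tfrac{137}{8}\nu
-\tfrac{33}{16}\nu^2\big)Y_i
-\tfrac{135}{16}\nu+\tfrac{177}{16}\nu^2-\tfrac3{16}\nu^3\Big]x^3
\nonumber\\
&\quad+\Big[\Big(-\tfrac{405}{128}
+\big(\tfrac{3281}{192}+\tfrac{41}{32}\pi^2\big)\nu
-\tfrac{2997}{64}\nu^2+\tfrac{605}{864}\nu^3\Big)Y_i\nonumber\\
&\qquad-\tfrac{2835}{128}\nu
+\big(\tfrac{74311}{1152}+\tfrac{133}{192}\pi^2\big)\nu^2
-\tfrac{1125}{64}\nu^3-\tfrac{55}{3456}\nu^4\Big]x^4\;.
\end{align}
The sum over the holes is done with $\sum_iX_i^3=1-3\nu$ and
$\sum_iX_i^3Y_i=\nu(1-2\nu)$.

Through order $x^7$ the remainder has four parts. The first comes from the
quartic term in Eq.~(\ref{chris}) and equals
$-\sum_iz_iS_i^4/(128X_i^7)$. The second is the second-order change of the
Newtonian term $-\frac32m_1m_2(m_1+m_2)^{-1/3}\Omega^{2/3}$ under
$\delta m_i=2X_i^3x^3$. The third is the first-order change, under the
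same $\delta m_i$, of the leading spin-orbit term
$(2m_1m_2+\frac32m_2^2)(m_1+m_2)^{-4/3}\Omega^{5/3}S_1
+(1\leftrightarrow2)$. The fourth is $\mathcal F_{SS}$. In this order,
they are
\begin{subequations}
\begin{align}
R_1&=-2(1-5\nu+5\nu^2)x^6+\nu(10-47\nu+41\nu^2)x^7\;,\\
R_2&=\nu\big(\tfrac23-2\nu-6\nu^2\big)x^7\;,\\
R_3&=\nu\big(-\tfrac{16}{3}+32\nu-24\nu^2\big)x^7\;,\\
R_4&=-8\nu(1-2\nu)^2x^6
+\nu\big(-\tfrac{52}{3}+124\nu-232\nu^2+80\nu^3\big)x^7\;.
\end{align}
\end{subequations}
Collecting the terms in Eq.~(\ref{DF0}), we find
\begin{align}\label{DF}
\Delta F&=-(2-6\nu)x^3+(6\nu-15\nu^2)x^4
+\big(9\nu-32\nu^2+\tfrac{65}{4}\nu^3\big)x^5\nonumber\\
&\quad+\big(-2+\tfrac{89}{4}\nu-\tfrac{367}{4}\nu^2+\tfrac{859}{8}\nu^3
-\tfrac{75}{8}\nu^4\big)x^6\nonumber\\
&\quad+\Big[\tfrac{309}{8}\nu
-\big(\tfrac{14525}{72}+\tfrac{379}{96}\pi^2\big)\nu^2
+\big(\tfrac{23245}{64}+\tfrac{297}{32}\pi^2\big)\nu^3
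-\tfrac{370051}{1728}\nu^4+\tfrac{4675}{1728}\nu^5\Big]x^7\;.
\end{align}
The energy to be added to Eq.~(\ref{E}) is $(1-\frac23\theta)\Delta F$.
Its first two terms, $(2-6\nu)x^3-(10\nu-25\nu^2)x^4$, are those of
Ref.~\cite{BBL}. The third term is of the order reached in
Ref.~\cite{LG}.

Equation (\ref{DF}) can be checked against a Kerr hole with a corotating
test body \cite{GL,LG}. For a hole of mass $m$ and Kerr parameter $a$, a
circular equatorial geodesic \cite{BPT} has squared redshift
$z^2=1-a^2\Omega^2-3(m\Omega)^{2/3}(1-a\Omega)^{4/3}$. Corotation means
$m=(1-4x^3)^{-1/2}$ and $a\Omega=4x^3$, and then
$z^2=(1-2x)^2(1+x)(1-4x^3)$. Because (\ref{F}) is stationary in the spins,
$F=\mu_2(1-4\mu_2^2\Omega^2)^{1/2}+\mu_1z+O(\mu_1^2)$, or
\begin{equation}\label{exact}
F=\sqrt{1-4x^3}+\nu\Big[(1-2x)\sqrt{(1+x)(1-4x^3)}
-\frac{1-8x^3}{\sqrt{1-4x^3}}\Big]+O(\nu^2)\;.
\end{equation}
Subtracting $\mathcal F_0=1+\nu(\sqrt{1-3x}-1)+O(\nu^2)$ and expanding in
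$x$, we recover all the terms of order $\nu^0$ and $\nu^1$ in
Eq.~(\ref{DF}).

Corotation replaces $P$ by $P^{\rm cor}=P+\Delta P$, where
\begin{align}\label{DP}
\Delta P&=\big(36-\tfrac{12}{\nu}\big)x^2+(80-200\nu)x^3
+(210-746.67\nu+379.17\nu^2)x^4\nonumber\\
&\quad-\big(\tfrac{72}{\nu}-801+3303\nu-3865.5\nu^2+337.5\nu^3\big)x^5
\nonumber\\
&\quad+(1982.75-12356.0\nu+23346.7\nu^2-10993\nu^3+139\nu^4)x^6\;.
\end{align}
\emph{The result stated above for irrotational binaries also holds for
corotating ones, with the 6PN threshold replaced by}
\begin{equation}\label{nuccor}
0.231<\nu_c^{\rm cor}<0.233\;.
\end{equation}
This is a mass ratio of about $1.7:1$.

To prove it we check that convexity and monotonicity survive. The bracket
multiplying $x^5$ in Eq.~(\ref{DP}) exceeds $72/\nu+2336\nu-801$, which is
positive, so this term contributes positively to $\mathcal D\Delta P$. The
$x^6$ term does not contribute. The $x^3$ and $x^4$ terms contribute
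negatively, and we bound them using $x\le\frac13$. This gives
\begin{equation}
\mathcal D\Delta P\ge\big(96/\nu-715+1263\nu-338\nu^2\big)x^2>-37x^2\;,
\end{equation}
since the bracket decreases with $\nu$. Together with (\ref{convex}), we
obtain $\mathcal DP^{\rm cor}>16x^2$. In $\partial\Delta P/\partial\nu$,
the coefficients of $x^3$, $x^4$, $x^5$ and $x^6$ are bounded below by the
negative quantities $-200$, $-747+758\nu$, $-282$ and $-12356+38448\nu$.
Using $x\le\frac13$ again,
\begin{equation}
\partial\Delta P/\partial\nu\ge\big(12/\nu^2-313+558\nu\big)x^2>0\;.
\end{equation}
Both bounds hold for each truncation. At 4PN, 5PN and 5.5PN order,
$P^{\rm cor}(\frac13,\frac14)$ equals $-0.53$, $-3.42$ and $-2.37$. At 6PN
order, taking $x_0=0.228$,
\begin{equation}
P^{\rm cor}(x_0,0.231)=-0.0123\;,\quad
P^{\rm cor}(x_0,0.233)=0.0145\;,\quad
\theta P^{\rm cor}(x_0,0.233)=0.053\;.
\end{equation}
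Finally, $P^{\rm cor}>0.8$ for $x\le\frac1{30}$ and $\nu\ge0.2$. The
argument now concludes as before.

The absence of a 6PN ICO for equal masses is not marginal. At
$\nu=\frac14$ and $x_0=0.24$ we have $(P,\theta P)=(0.424,0.986)$ and
$(P^{\rm cor},\theta P^{\rm cor})=(0.277,1.376)$. Equation (\ref{tangent})
then gives
\begin{equation}
P>0.25+850\,x^6\;,\qquad P^{\rm cor}>0.04+1190\,x^6\;.
\end{equation}
Passing to the 5PN convention of Ref.~\cite{PR} subtracts $54.7x^5$, which
is less than $0.008+190x^6$. Both functions then still exceed $830x^6$. A
minimum could reappear only if a change of convention also lowered $e_6$
by more than $118$. This would be a change of about $1900$ in its $\nu^2$
coefficient, thirteen times the corresponding change at 5PN order.

The corotating ICO has a different physical meaning from the irrotational
one, as is familiar for synchronized stars \cite{Darwin,FUS}. Define
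$K_{ij}=\partial^2\mathcal G/\partial S_i\partial S_j$ and
$n_i=1-\partial^2\mathcal G/\partial\Omega\,\partial S_i$, and let
$I=\partial^2\mathcal G/\partial\Omega^2=-(\partial L/\partial\Omega)_S$.
The dynamically stable branch has $I>0$ and ends at the ISCO, where $I=0$.
We assume that $K$ is positive definite and that $n\ne0$. This holds in
the weak field, where $K_{ij}\simeq\delta_{ij}/(4\mu_i^3)$ and
$n_i\simeq1$. Differentiating the corotation condition gives
$dS/d\Omega=K^{-1}n$, and hence
\begin{equation}\label{darwin}
\frac{dJ}{d\Omega}=-I+n^TK^{-1}n\;.
\end{equation}
At the ICO, therefore, $I=n^TK^{-1}n>0$. \emph{The corotating ICO is
reached strictly before the ISCO.} Moreover, the energy of a circular
orbit with given $J$ and $S_i$ is the extremum over $\Omega$ of
$\mathcal G+\Omega(J-S_1-S_2)$. As a function of the spins it is
stationary at corotation, with Hessian $K-nn^T/I$. By Eq.~(\ref{darwin}),
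this matrix is positive definite exactly when $dJ/d\Omega<0$. Past the
ICO, the binary can thus lower its energy at fixed $J$ and fixed horizon
areas by exchanging angular momentum between the orbit and the spins. This
is Darwin's secular instability. At lowest order Eq.~(\ref{darwin})
reduces to his condition $L=3(S_1+S_2)$.

For small $\nu$ the instability sets in far from the strong field. Put
$\epsilon=\sqrt{\nu/12}$. The leading terms $1-12x^2/\nu$ of $P^{\rm cor}$
show that $x_{\rm ICO}\simeq\epsilon$. After multiplication by
$\epsilon^2/(1+6x^3)$, the equation $P^{\rm cor}=0$ takes the form
$x^2=\epsilon^2U$, where, for $x=O(\epsilon)$,
\begin{align}
U&=1-\big(\tfrac32+\tfrac16\nu\big)x
+\big(\tfrac{207}{8}+\tfrac{57}{8}\nu\big)x^2
+\Big[\tfrac{509}{16}
+\big(\tfrac{5645}{144}-\tfrac{205}{24}\pi^2\big)\nu\Big]x^3\nonumber\\
&\quad+\tfrac{8187}{128}x^4+\tfrac{27531}{256}x^5
+O(\epsilon^6\ln\epsilon)\;.
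\end{align}
Lagrange inversion gives
$x=\sum_{n\ge0}\frac{\epsilon^{n+1}}{n+1}[x^n]\,U^{(n+1)/2}$, where
$[x^n]$ extracts the coefficient of $x^n$. Substituting
$\nu=12\epsilon^2$, we obtain
\begin{align}\label{series}
x^{\rm cor}_{\rm ICO}=\epsilon\Big[&1-\frac34\epsilon
+\frac{423}{32}\epsilon^2-\frac92\epsilon^3
+\frac{617751}{2048}\epsilon^4\nonumber\\
&+\Big(\frac{706313}{1536}-\frac{205}{4}\pi^2\Big)\epsilon^5
+O(\epsilon^6\ln\epsilon)\Big]\;.
\end{align}
In particular $M\Omega_{\rm ICO}\simeq(\nu/12)^{3/4}$ tends to zero,
whereas the irrotational ICO tends to $6^{-3/2}$.

No higher post-Newtonian order can alter the coefficients in
Eq.~(\ref{series}). Indeed, a term $\nu^jx^k$ in $F$ shifts the root by a
relative amount of order $\epsilon^{2j+k-3}$. The relative error of the
corotating ICO is thus $O(\nu^{3/2})$ at 4PN order and $O(\nu^3)$ at 6PN
order. If the terms of order $\nu^0$ and $\nu^1$ are taken from
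Eq.~(\ref{exact}), the first omitted term is $\nu^2x^{15/2}$ and the error
falls to $O(\nu^{17/4})$. The constant $\kappa$ enters only at relative
order $\nu^{9/2}$, so these statements do not depend on the convention.
Table~\ref{tab3} shows the effect at moderate mass ratios. For corotating
holes all the orders from 3PN to 6PN agree to within 2\% at mass ratio
$4:1$, and to about 0.3\% at $10:1$.

For equal masses the picture is different from that suggested by the 3PN
calculation. The closeness of the 2PN and 3PN values is not a measure of
their error, as (\ref{sizes}) shows. Nor can quasi-equilibrium numerical
data decide the matter. They give $M\Omega_{\rm ICO}\simeq0.10$ for
corotating holes \cite{GGB} and about $0.12$ for nonspinning ones
\cite{CCGP}, but they assume conformal flatness, which departs from
general relativity at 2PN order. We stress that the thresholds (\ref{nuc})
and (\ref{nuccor}) are properties of the 6PN approximant. The ISCO
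criterion likewise has no root for equal masses at 3PN order \cite{BI}.
Higher orders may restore the minimum, and we have not settled whether the
full conservative dynamics of two equal masses has an ICO.

We finish by deriving Eq.~(\ref{kappa}). Reference \cite{AF} prints both
$e_6$ and the 6PN term of the local Hamiltonian in isotropic coordinates.
The relation between the two involves the 5PN dynamics. It is a polynomial
identity in $\nu$, and we shall see that at the formal value $\nu=-8$ its
only unknown is $\kappa$. We display only the rational and $\pi^2$ parts,
since the terms in $\pi^4$, $\mathcal K$, $\zeta(3)$ and $\pi^2\ln2$
cancel between the two sides.

The reduced local Hamiltonian is $h=\sum_nh_n(u,p^2)$, where $u=1/r$ and
$h_n$ is homogeneous of degree $n+1$ in $u$ and $p^2$. For a circular
orbit with $L=\nu t^{-1/2}$, put $u=ts$, $p^2=ts^2$ and
$H_n(s)=h_n(s,s^2)$. The reduced energy is
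\begin{equation}
\mathop{\rm ext}_s\sum_nt^{n+1}H_n(s)\equiv-\frac t2\sum_nc_nt^n\;.
\end{equation}
Here $H_0=\frac12s^2-s$ and $H_1'(1)=-4-\nu/2$. At $\nu=-8$ the extremum
therefore lies at $s=1+O(t^2)$, and
\begin{equation}\label{c6}
c_6=-2H_6+[t^2]\,\frac{(H_2'+H_3't+H_4't^2)^2}{1+H_1''t+H_2''t^2}\;,
\end{equation}
with all functions evaluated at $s=1$. The 5PN Hamiltonian does not
appear. The local 4PN dynamics \cite{4PN,BD17} is equivalent, at $\nu=-8$,
to the mass-shell relation
\begin{align}
p^2&=2h+25h^2+264h^3+2640h^4+25344h^5\nonumber\\
&\quad+(2+24h+164h^2+1280h^3+10304h^4)u
+\big(6+63h+\tfrac{903}{2}h^2+3552h^3\big)u^2\nonumber\\
&\quad+\big(\tfrac{97}{2}+798h+\tfrac{32167}{5}h^2\big)u^3
+\Big[\tfrac{1976}{3}-\tfrac{41}{4}\pi^2
+\big(\tfrac{3988781}{360}-\tfrac{65089}{384}\pi^2\big)h\Big]u^4\nonumber\\
&\quad+\big(\tfrac{365297}{45}-\tfrac{171613}{768}\pi^2\big)u^5\;.
\end{align}
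Implicit differentiation gives
\begin{gather}
H_1''=-\tfrac{11}{2}\;,\qquad H_2'=-\tfrac{241}{4}\;,\qquad
H_2''=-\tfrac{1297}{8}\;,\nonumber\\
H_3'=-\tfrac{15203}{24}+\tfrac{41}{2}\pi^2\;,\qquad
H_4'=-\tfrac{9942197}{1440}+\tfrac{518989}{1536}\pi^2\;.
\end{gather}
The value $H_6$ is the sum of the kinetic coefficient
$\frac{33}{2048}(X_1^{13}+X_2^{13})$ and the seven coefficients in
Eqs.~(6)--(12) of Ref.~\cite{AF}. With Eq.~(\ref{c6}) we find
\begin{equation}
H_6=-\tfrac{10553411648123}{14515200}+\tfrac{1921362577}{24576}\pi^2\;,
\qquad
c_6=\tfrac{27618901895663}{7257600}-\tfrac{2907758725}{12288}\pi^2\;.
\end{equation}
The frequency is $\Omega=t^{3/2}B(t)$ with $B=\sum_n(n+1)c_nt^n$, that is,
\begin{equation}
B=1+\tfrac12t+\tfrac{603}{8}t^2+\big(\tfrac{72647}{48}-41\pi^2\big)t^3
+\big(\tfrac{12040993}{384}-\tfrac{46025}{64}\pi^2\big)t^4
+6c_5t^5+7c_6t^6\;.
\end{equation}
Lagrange inversion of $x=tB^{2/3}$, together with $dE=\Omega\,dL$, gives
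the local parts of the coefficients in Eq.~(\ref{E}):
\begin{equation}\label{lagr}
(n+1)\,e_n^{\rm loc}=[t^n]\,B^{(1-2n)/3}\;.
\end{equation}

The nonlocal tail is separated in Ref.~\cite{AF} at the scale $2r_h$,
where $r_h$ is the harmonic separation. It contributes
$2(M+E)\sum_k\Phi_k\ln(2k\Omega r_he^{\gamma_{\rm E}})$ to $\mathcal F_0$,
with $\Phi_k$ the energy flux in the $k$th harmonic, hereditary
corrections excluded \cite{BDG}. With the 2PN flux and separation
\cite{LR}, and apart from multiples of $\ln2$ and $\ln3$, this is
\begin{equation}
\tfrac{32}{5}\nu^2x^5\big(1+\varphi_1x+\varphi_2x^2\big)
\Big[\ell-\big(2-\tfrac23\nu\big)x
-\big(1-\tfrac{61}{6}\nu-\tfrac19\nu^2\big)x^2\Big]\;,
\end{equation}
where $\varphi_1=-\frac{1247}{336}-\frac{41}{12}\nu$ and
$\varphi_2=-\frac{44711}{9072}+\frac{41581}{2016}\nu+\frac{46}{9}\nu^2$.
Applying $1-\frac23\theta$ reproduces every term in $\ell$ in
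Eqs.~(\ref{en}). At $\nu=-8$ it also adds the rational numbers
$\frac{201664}{315}$ to $e_5$ and $\frac{702128384}{8505}$ to $e_6$.
Removing the tail from Eq.~(\ref{e6}) leaves
\begin{equation}
-\tfrac3{11}e_6^{\rm loc}=\tfrac{160250397578699}{97977600}
-\tfrac{49158790919}{331776}\pi^2\;.
\end{equation}
Equation (\ref{lagr}) with $n=6$ is now a linear equation for $c_5$, and
the case $n=5$ then gives $e_5^{\rm loc}$:
\begin{equation}
6c_5=\tfrac{129401013923}{134400}-\tfrac{821549}{16}\pi^2\;,\qquad
e_5^{\rm loc}=-\tfrac{21314949441}{89600}+\tfrac{1204785}{64}\pi^2\;.
\end{equation}
Adding $\frac{201664}{315}$ and comparing with Eq.~(\ref{e5}) at $\nu=-8$,
we obtain Eq.~(\ref{kappa}). We have not compared this value with the
ancillary files of Ref.~\cite{AF}. As an independent check, its $\pi^2$
coefficient equals $3\times\frac{25911}{256}-\frac{21337}{1024}$, as
required by the term $\frac{25911}{256}\pi^2\nu^2$ that
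Ref.~\cite{BMMS} found in the 5PN effective-one-body potential.

\begin{table}[p]
\caption{The coefficients $a_n+b_n\ell$ of Eq.~(\ref{P}), by powers of
$\nu$, with $\ell=\ln x+3.92702$ and $\kappa$ given by Eq.~(\ref{kappa}).
The omitted coefficients of $\nu^5$ and $\nu^6$ lie between $0$ and
$0.15$.}
\label{tab1}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$\nu^0$&$\nu^1$&$\nu^2$&$\nu^3$&$\nu^4$\\ \hline
1&$-1.5$&$-0.16667$&&&\\
2&$-10.125$&$7.125$&$-0.125$&&\\
3&$-42.1875$&$154.899$&$-6.458$&$-0.027$&\\
4&$-155.039$&$212.851+149.333\ell$&$-450.66$&$0.87$&$0.01$\\
5&$-538.207$&$2842.37-855.086\ell$&$-1036.74-787.2\ell$&$572.6$&$0.6$\\
11/2&&$1775.73$&&&\\
6&$-1808.97$&$27236.1-1619.16\ell$&$-23267.5+6776.16\ell$
&$2795+1679\ell$&$-388$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{The ICO for equal masses. The 3PN and 4PN rows follow from
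previously known energies. The 3PN corotating entries differ from those of
Ref.~\cite{B02} because of the correction made in Ref.~\cite{BBL}.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&\multicolumn{3}{c}{irrotational}&\multicolumn{3}{c}{corotating}\\
&$M\Omega$&$E/M$&$J/M^2$&$M\Omega$&$E/M$&$J/M^2$\\ \hline
3PN&0.129&$-0.0193$&0.786&0.098&$-0.0157$&0.859\\
4PN&0.115&$-0.0184$&0.798&0.100&$-0.0157$&0.860\\
5PN&0.095&$-0.0172$&0.812&0.084&$-0.0150$&0.870\\
5.5PN&0.101&$-0.0176$&0.807&0.088&$-0.0152$&0.867\\
6PN&\multicolumn{3}{c}{no ICO}&\multicolumn{3}{c}{no ICO}\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{The frequency $M\Omega_{\rm ICO}$ for the mass ratios $4:1$
($\nu=\frac4{25}$) and $10:1$ ($\nu=\frac{10}{121}$).}
\label{tab3}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&3PN&4PN&5PN&5.5PN&6PN\\ \hline
irrotational, $4:1$&0.1068&0.0944&0.0854&0.0873&0.0950\\
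irrotational, $10:1$&0.0954&0.0839&0.0782&0.0788&0.0790\\
corotating, $4:1$&0.04935&0.04955&0.04865&0.04883&0.04942\\
corotating, $10:1$&0.02550&0.02553&0.02545&0.02546&0.02547\\
\end{tabular}
\end{ruledtabular}
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{B02} L. Blanchet, Phys. Rev. D {\bf 65}, 124009 (2002),
arXiv:gr-qc/0112056.
\bibitem{GGB} P. Grandcl\'ement, E. Gourgoulhon and S. Bonazzola,
Phys. Rev. D {\bf 65}, 044021 (2002).
\bibitem{BBL} L. Blanchet, A. Buonanno and A. Le Tiec,
Phys. Rev. D {\bf 87}, 024030 (2013).
\bibitem{4PN} T. Damour, P. Jaranowski and G. Sch\"afer,
Phys. Rev. D {\bf 89}, 064058 (2014); L. Bernard, L. Blanchet, A. Boh\'e,
G. Faye and S. Marsat, Phys. Rev. D {\bf 95}, 044026 (2017).
\bibitem{SJ} G. Sch\"afer and P. Jaranowski,
Living Rev. Relativ. {\bf 27}, 2 (2024).
\bibitem{LG} A. Le Tiec and P. Grandcl\'ement,
Class. Quantum Grav. {\bf 35}, 144002 (2018).
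\bibitem{BI} L. Blanchet and B. R. Iyer,
Class. Quantum Grav. {\bf 20}, 755 (2003).
\bibitem{BLL} L. Blanchet, D. Langlois and E. Ligout, arXiv:2608.07756,
and references therein.
\bibitem{BDG} D. Bini, T. Damour and A. Geralico,
Phys. Rev. D {\bf 102}, 024061 (2020); {\bf 102}, 024062 (2020);
{\bf 102}, 084047 (2020).
\bibitem{BMMS} J. Bl\"umlein, A. Maier, P. Marquard and G. Sch\"afer,
Nucl. Phys. B {\bf 965}, 115352 (2021).
\bibitem{PR} R. A. Porto and M. M. Riva, arXiv:2604.09545.
\bibitem{AF} G. L. Almeida and S. Foffa, arXiv:2612.40501.
\bibitem{Bru} G. Brunello, arXiv:2610.42057.
\bibitem{other} {\it Local conservative dynamics of binary systems at
sixth post-Newtonian order}, arXiv:2612.41164; {\it Two-body gravity from
self-consistent matching of nonlinear fields}, arXiv:2612.41258.
\bibitem{BFLS} L. Blanchet, S. Foffa, F. Larrouturou and R. Sturani,
Phys. Rev. D {\bf 101}, 084045 (2020).
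\bibitem{SF} L. Barack and N. Sago, Phys. Rev. Lett. {\bf 102}, 191101
(2009); A. Le Tiec, E. Barausse and A. Buonanno,
Phys. Rev. Lett. {\bf 108}, 131103 (2012).
\bibitem{LBW} A. Le Tiec, L. Blanchet and B. F. Whiting,
Phys. Rev. D {\bf 85}, 064039 (2012).
\bibitem{Love} T. Binnington and E. Poisson, Phys. Rev. D {\bf 80}, 084018
(2009); T. Damour and A. Nagar, Phys. Rev. D {\bf 80}, 084035 (2009).
\bibitem{SO} A. Boh\'e, S. Marsat, G. Faye and L. Blanchet,
Class. Quantum Grav. {\bf 30}, 075017 (2013); A. Antonelli, C. Kavanagh,
M. Khalil, J. Steinhoff and J. Vines,
Phys. Rev. Lett. {\bf 125}, 011103 (2020).
\bibitem{SS} J. Steinhoff, S. Hergt and G. Sch\"afer,
Phys. Rev. D {\bf 77}, 081501 (2008); {\bf 78}, 101503 (2008);
M. Levi and J. Steinhoff, JCAP {\bf 12}, 003 (2014).
\bibitem{GL} S. E. Gralla and A. Le Tiec,
Phys. Rev. D {\bf 88}, 044021 (2013).
\bibitem{BPT} J. M. Bardeen, W. H. Press and S. A. Teukolsky,
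Astrophys. J. {\bf 178}, 347 (1972).
\bibitem{Darwin} G. H. Darwin, Proc. R. Soc. London {\bf 29}, 168 (1879);
P. Hut, Astron. Astrophys. {\bf 92}, 167 (1980); D. Lai, F. A. Rasio and
S. L. Shapiro, Astrophys. J. {\bf 406}, L63 (1993).
\bibitem{FUS} J. L. Friedman, K. Ury\=u and M. Shibata,
Phys. Rev. D {\bf 65}, 064035 (2002).
\bibitem{CCGP} M. Caudill, G. B. Cook, J. D. Grigsby and H. P. Pfeiffer,
Phys. Rev. D {\bf 74}, 064011 (2006).
\bibitem{BD17} D. Bini and T. Damour, Phys. Rev. D {\bf 96}, 064021 (2017).
\bibitem{LR} L. Blanchet, Living Rev. Relativ. {\bf 27}, 4 (2024).
\end{thebibliography}

\end{document}
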